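# A short proof of non-transversal multilinear duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carbery and Tang stated a duality theorem that factorises a bounded positive multilinear operator, under a structural hypothesis, through positive linear operators into $L^1$. They proved it for finite discrete spaces by a minimax argument and deferred the general case. We give a short proof for arbitrary $\sigma$-finite measure spaces and normed lattices, with the stated constant. Apart from elementary inequalities, it uses only the algebraic Hahn–Banach theorem and the Radon–Nikodym theorem. The symmetric version of the theorem and the application to joints follow quickly.

## 1. Introduction

Throughout, $(X,\mu)$ is a $\sigma$-finite measure space and $\mathcal M(X)$ is the space of real measurable functions modulo null sets. Inequalities between functions hold almost everywhere. Normed lattices are real and need not be complete, and $Y_+$ denotes the positive cone of $Y$.

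For a dense subspace $D\subseteq Y$ we put $D_+=D\cap Y_+$, and it is understood that $D_+$ is dense in $Y_+$. This is automatic for a dense sublattice, such as the finitely supported functions used in [3]. Remark 3 shows that the convention cannot be dropped.

Let $Y=Y_1\times\dots\times Y_d$ be a product of normed lattices, and let $T:Y\to\mathcal M(X)$ be multilinear and positive, meaning that $T\ge0$ on $Y_+$. For $f=(f_1,\dots,f_d)\in Y_+$ write
$$\tau(f)=T(f)^{1/d}.$$
Fix $1\le q\le\infty$, and let $M\ge 0$ be any function with $\|M\|_{q'}=1$. The following are Theorems 1 and 2 of Carbery and Tang [3], without their assumption that $T$ saturates $X$.

**Theorem 1.** *Suppose that*
$$\|\tau(f)\|_q\le A\prod_j\|f_j\|^{1/d}\qquad(f\in Y_+).\tag{1}$$
*Suppose also that there is a dense subspace $D\subseteq Y$ such that for each $f\in D_+$ there are positive linear operators $S_j:Y_j\to\mathcal M(X)$ with*
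$$T(h)\le\prod_jS_jh_j\quad(h\in Y_+),\qquad \prod_jS_jf_j\le B^d\,T(f).\tag{2}$$
*Then there are positive linear operators $R_j:Y_j\to L^1(X)$ with $\|R_j\|\le AB$ and*
$$M^d\,T(f)\le\prod_jR_jf_j\qquad(f\in Y_+).\tag{3}$$

**Theorem 2.** *Let $Y_1=\dots=Y_d=Z$, let $T$ be symmetric, and suppose that $\|\tau(u,\dots,u)\|_q\le A\|u\|$ for $u\in Z_+$. Suppose also that there is a dense subspace $D\subseteq Z$ such that for each $u\in D_+$ there is a positive linear operator $S:Z\to\mathcal M(X)$ with*
$$T(h)\le\prod_jSh_j\quad(h\in Y_+),\qquad (Su)^d\le B^d\,T(u,\dots,u).$$
*Then (3) holds with $R_1=\dots=R_d=R$ for a positive linear operator $R:Z\to L^1(X)$ with $\|R\|\le AB$.*

### Previous proofs

Carbery and Tang [3, §2] prove these theorems when $X$ and the sets underlying the lattices are finite. They represent the operators by kernels and apply a minimax theorem over the convex set of all factorisations, once for each theorem. They note that the general case requires "substantial additional arguments relating to compactness" and defer it. I have not found a proof of the general case in the literature.

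The transversal case, where $T$ is a product of linear operators, is due to Carbery, Hänninen and Valdimarsson. Their first proof [1] combines minimax theory, weak\* compactness in a space of finitely additive measures, Yosida–Hewitt theory, and a gluing of sets of finite measure. Their simpler proof [2] perturbs an extremiser of a finite-dimensional problem with an auxiliary exponent, and then passes to the limit by weak compactness.

### What is new

We prove Theorems 1 and 2 in full, without optimising over factorisations. The proof rests on two observations.

* By Hölder's inequality, (2) implies the reverse triangle inequality $\sum_k\tau(h^k)\le B\,\tau(\sum_kh^k)$. After that the operators $S_j$ can be forgotten.
* This inequality makes one explicit sublinear functional finite. Any linear functional below it yields the operators $R_j$.

The argument is still convex duality, but in a form with no topological hypotheses to verify. It needs no minimax theorem, compactness, extremisers, kernels or saturation, and no reduction to finite dimension or finite measure. One lemma gives both theorems, and its hypothesis is also necessary (Remark 1).

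Sections 2 and 3 contain the entire proof. Section 4 treats joints, where one counting argument replaces the heavy-subspace construction and the extension argument of [3, §§3–4].

The ingredients have classical sources. The form of the sublinear functional comes from Pták's proof [4] of the Mazur–Orlicz theorem. Applying Hahn–Banach to vector-valued simple functions is the idea behind Strassen's disintegration theorem [5]. The infimum over partitions in Step 2 is the usual formula for the countably additive part of a finitely additive measure [7]; we prove directly the little we need about it. The rescaling that turns an arithmetic mean into a geometric mean is also used in [3].

## 2. A domination lemma

**Lemma 3.** *Let $Y$ be a normed lattice, let $C\ge0$, and let $G:Y_+\to L^1(X)_+$ satisfy $G(th)=tG(h)$ for $t>0$. Suppose that for each $f\in Y_+$ there is $H_f\in L^1(X)$ with $\int H_f\,d\mu\le C\|f\|$ and*
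$$\sum_{k=1}^nG(h^k)\le H_f\quad\text{whenever } h^1,\dots,h^n\in Y_+\text{ and } \sum_{k=1}^n h^k=f.\tag{4}$$
*Then there is a positive linear operator $U:Y\to L^1(X)$ with $\|U\|\le C$ and $G(h)\le Uh$ for all $h\in Y_+$.*

*Proof.* **Step 1: a linear functional.** Let $V$ be the vector space of finite sums of functions $1_E\,y$, with $E\subseteq X$ measurable and $y\in Y$. Functions that agree almost everywhere are identified. For $F\in V$ put
$$p(F)=\inf\Big\{C\|f\|-\sum_k\int_{E_k}G(h^k)\,d\mu\ :\ F+\sum_k1_{E_k}h^k\le 1_Xf\Big\},$$
where $f,h^k\in Y_+$, the sets $E_k$ are measurable, and the sums are finite and possibly empty.

Since $F$ takes finitely many values and $Y$ is a lattice, $p(F)<\infty$. Adding and scaling the constraints gives $p(F+F')\le p(F)+p(F')$, and $p(tF)=tp(F)$ for $t>0$.

We claim that $p(0)=0$. Clearly $p(0)\le0$. Conversely, suppose that $\sum_k1_{E_k}h^k\le 1_Xf$. Split $X$ into finitely many cells according to the set $I=\{k:x\in E_k\}$. For a cell of positive measure we have $\sum_{k\in I}h^k\le f$. Applying (4), with the remainder as one more summand, gives $\sum_{k\in I}G(h^k)\le H_f$. Hence
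$$\sum_k1_{E_k}G(h^k)\le H_f,$$
and integrating proves the claim.

It follows that $0\le p(F)+p(-F)$, so $p$ is real-valued and sublinear. By Hahn–Banach there is a linear functional $L\le p$ on $V$. For $h\in Y_+$ define the finitely additive set function $\lambda_h(E)=L(1_Eh)$. The definition of $p$ gives $p(-1_Eh)\le-\int_EG(h)\,d\mu$ and $p(1_Xh)\le C\|h\|$. Therefore
$$\lambda_h(E)\ge\int_EG(h)\,d\mu\ge0,\qquad\lambda_h(X)\le C\|h\|.\tag{5}$$

(If $X$ is a finite or countable set of points of positive mass, we are done: take $Uy(x)=L(1_{\{x\}}y)/\mu(\{x\})$.)

**Step 2: densities.** In general, put
$$\nu_h(E)=\inf\sum_n\lambda_h(E_n),$$
where the infimum is over countable measurable partitions $(E_n)$ of $E$. Since $\lambda_h$ is nonnegative and finitely additive, refining a partition never increases the sum. This has two consequences.

* *$\nu_h$ is a measure.* Let $E$ be the disjoint union of measurable sets $P_1,P_2,\dots$. Intersecting a partition of $E$ with the $P_i$ gives $\nu_h(E)\ge\sum_i\nu_h(P_i)$. Joining partitions of the $P_i$ that are within $\varepsilon2^{-i}$ of optimal gives the reverse inequality.
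* *$\nu_{h+h'}=\nu_h+\nu_{h'}$.* Since $\lambda_{h+h'}=\lambda_h+\lambda_{h'}$, the inequality $\ge$ is immediate, and $\le$ follows by taking common refinements.

Also $\nu_{th}=t\nu_h$ for $t\ge0$, and (5) gives
$$\int_EG(h)\,d\mu\le\nu_h(E)\le\lambda_h(E).$$
In particular $\nu_h$ is finite and vanishes on $\mu$-null sets. Its Radon–Nikodym derivative $Uh=d\nu_h/d\mu$ satisfies $Uh\ge G(h)$ and $\|Uh\|_1\le C\|h\|$.

Being additive and positively homogeneous on $Y_+$, the map $U$ extends to a positive linear operator on $Y=Y_+-Y_+$. Finally, $|Uy|\le U|y|$ gives $\|U\|\le C$. ∎

## 3. Proofs of the theorems

Give $Y=Y_1\times\dots\times Y_d$ the lattice norm $\|f\|=\frac1d\sum_j\|f_j\|$, and let $G(f)=M\tau(f)$.

**Proof of Theorem 1.** Hölder's inequality, (1) and the arithmetic–geometric mean inequality give
$$\int G(f)\,d\mu\le A\prod_j\|f_j\|^{1/d}\le A\|f\|.\tag{6}$$
If $f,f'\in Y_+$ differ only in coordinate $j$, then positivity of $T$ and $|a^{1/d}-b^{1/d}|\le|a-b|^{1/d}$ give
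$$|G(f)-G(f')|\le G(f_1,\dots,|f_j-f_j'|,\dots,f_d).$$
Changing one coordinate at a time and using the first inequality in (6), we see that $G:Y_+\to L^1(X)$ is continuous.

Let $h^1,\dots,h^n\in D_+$, and take the operators $S_j$ belonging to $f=\sum_kh^k$. By (2) and Hölder's inequality for the sum over $k$,
$$\sum_kG(h^k)\le M\sum_k\prod_j(S_jh^k_j)^{1/d}\le M\prod_j(S_jf_j)^{1/d}\le B\,G(f).\tag{7}$$
By continuity, the inequality between the outer terms holds for all $h^k\in Y_+$. So Lemma 3 applies with $H_f=BG(f)$ and $C=AB$.

Put $R_jy=d\,U(0,\dots,y,\dots,0)$, with $y$ in position $j$. Then $R_j$ is positive, $\|R_j\|\le AB$, and
$$G(f)\le\frac1d\sum_jR_jf_j\qquad(f\in Y_+).\tag{8}$$
Replace each $f_j$ by $t_jf_j$, where the $t_j$ are positive rationals with product $1$. The left side of (8) is unchanged, and these countably many inequalities hold outside a single null set. The rational tuples are dense among all positive tuples with product $1$, so
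$$\inf_t\frac1d\sum_jt_ja_j=\prod_ja_j^{1/d}\qquad(a_1,\dots,a_d\ge0).$$
Hence $M\tau(f)\le\prod_j(R_jf_j)^{1/d}$, which is (3). ∎

**Proof of Theorem 2.** For $f\in Y_+$ let $\bar f=\frac1d\sum_jf_j$, so that $\|\bar f\|\le\|f\|$. Positivity gives $\tau(f)\le d\,\tau(\bar f,\dots,\bar f)$. Applying this to unit vectors $f_j$ and rescaling gives (1) with constant $dA$. So $G:Y_+\to L^1(X)$ is continuous, as before.

Let $h^1,\dots,h^n\in (D_+)^d$, let $f=\sum_kh^k$, and take the operator $S$ belonging to $\bar f$. The arithmetic–geometric mean inequality gives $\tau(h^k)\le\frac1d\sum_jSh^k_j$. Summing over $k$, we get $\sum_k\tau(h^k)\le S\bar f\le B\,\tau(\bar f,\dots,\bar f)$. By continuity,
$$\sum_kG(h^k)\le B\,G(\bar f,\dots,\bar f)\quad\text{whenever }h^k\in Y_+\text{ and }\sum_kh^k=f.\tag{9}$$
The operators $S$ are not used again.

The right side of (9) has integral at most $AB\|f\|$, so Lemma 3 gives (8) with $\|R_j\|\le AB$. Since $G$ is symmetric, we may average (8) over the cyclic shifts of $(f_1,\dots,f_d)$. This gives (8) with every $R_j$ replaced by $R=\frac1d\sum_iR_i$. Now rescale as before. ∎

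## 4. Joints

Let $d\ge2$, let $\mathbb F$ be a field, and let $\mathcal L$ be the set of all lines in $\mathbb F^d$. Put $\delta(x,l_1,\dots,l_d)=1$ if the lines $l_j$ pass through $x$ and have linearly independent directions, and $\delta=0$ otherwise. On $Z=\ell^1(\mathcal L)$ define
$$T(f)(x)=\sum_{l_1,\dots,l_d}\delta(x,l_1,\dots,l_d)\,f_1(l_1)\cdots f_d(l_d).$$
As in [3], the inequality to be dualised is Zhang's theorem on joints with multiplicity [8, Theorem 5.1]:
$$\|\tau(u,\dots,u)\|_{\ell^{d/(d-1)}(\mathbb F^d)}\le A_d\|u\|_1,$$
where $A_d$ depends only on $d$. Zhang states it for finitely supported $u$ with nonnegative integer values. It extends to $Z_+$ by scaling and monotone convergence.

The following contains Theorems 4 and 6 of [3]. For finitely supported $M$, Tang [6] has also given a direct proof by the polynomial method, with a different constant.

**Corollary 4.** *For every nonnegative $M\in\ell^d(\mathbb F^d)$ there is $g:\mathbb F^d\times\mathcal L\to[0,\infty)$ such that, for all points $x$ and lines $l,l_1,\dots,l_d$,*
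$$M(x)^d\,\delta(x,l_1,\dots,l_d)\le\prod_jg(x,l_j),\qquad\sum_{x\in l}g(x,l)\le dA_d\|M\|_d .$$

*Proof.* We verify (9) with $B=d$, using the counting argument of Zhang [8, Lemma 5.3]. Fix $x$. For a subspace $W\subseteq\mathbb F^d$, let $\omega_W(u)$ be the sum of $u(l)$ over the lines $l\ni x$ whose direction is not in $W$. Below, $W_i$ denotes a subspace of dimension $i-1$, for $1\le i\le d$.

Choosing $l_1,\dots,l_d$ in turn, each with direction outside the span of the earlier directions, gives
$$T(u,\dots,u)(x)\ge\prod_i\inf_{W_i}\omega_{W_i}(u)\qquad(u\in Z_+).\tag{10}$$

Now fix any $W_1,\dots,W_d$. Any $d$ independent directions can be ordered so that the $i$th is not in $W_i$. Indeed, choose them for $i=d,d-1,\dots,1$, noting that $i$ independent directions cannot all lie in $W_i$. Summing over permutations $\sigma$, we obtain for $h\in Y_+$
$$T(h)(x)\le\sum_\sigma\prod_i\omega_{W_i}(h_{\sigma(i)})\le\prod_i\omega_{W_i}(h_1+\dots+h_d).$$
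If $f=\sum_kh^k$, Hölder's inequality then gives
$$\sum_k\tau(h^k)(x)\le d\prod_i\omega_{W_i}(\bar f)^{1/d}.$$
Taking the infimum over the $W_i$ and using (10) proves (9) with $B=d$.

We may assume $\|M\|_d=1$. Let $X$ be the countable support of $M$, with counting measure, and let $q=d/(d-1)$. The proof of Theorem 2, from (9) onwards, gives an operator $R$ satisfying (3) with $\|R\|\le dA_d$. Put $g(x,l)=(R1_{\{l\}})(x)$ for $x\in X$, and $g(x,l)=0$ otherwise. ∎

## 5. Remarks

**1. A necessary and sufficient condition.** Operators satisfying (3) with $\|R_j\|\le C$ exist if and only if $G=M\tau$ satisfies the hypothesis of Lemma 3. Sufficiency was shown in Section 3. For necessity, take $H_f=\frac1d\sum_jR_jf_j$.

Carbery and Tang ask to what extent (2) is necessary. It is not necessary in general. Let $X$ be a point of mass one, and let $T(f_1,f_2)=\sum_if_1(i)f_2(i)$ on $\ell^1\times\ell^1$. Then (3) holds with $R_jy=\sum_iy(i)$. But (7), with $h^k=(e_k,e_k)$, would force $n\le B\sqrt n$ for every $n$.

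**2. The weighted transversal theorem.** Lemma 3 also gives the duality theorem of [1]. Let $T_j:Y_j\to\mathcal M(X)$ be positive linear operators that saturate $X$: there is no set of positive measure on which $T_jy$ vanishes for every $y$. Let $\alpha_j>0$ sum to $1$, and suppose that $\|\prod_j(T_jf_j)^{\alpha_j}\|_q\le A\prod_j\|f_j\|^{\alpha_j}$ on $Y_+$.

Use the norm $\sum_j\alpha_j\|f_j\|$ and take $H_f=G(f)=M\prod_j(T_jf_j)^{\alpha_j}$. Then (4) is Hölder's inequality. The lemma and rescaling give $G(f)\le\prod_j(R_jf_j)^{\alpha_j}$ with $\|R_j\|\le A$.

Let $g_j$ be the essential infimum of the functions $R_jy/T_jy$ over $y\ge0$, where the ratio is $+\infty$ on $\{T_jy=0\}$. It is the infimum of a countable subfamily, and it is finite by saturation. Hence $M\le\prod_jg_j^{\alpha_j}$, and $\int g_j\,T_jy\,d\mu\le A\|y\|$ for all $y\ge0$.

**3. The density convention.** Theorem 1 would be false if $D_+$ were not required to be dense in $Y_+$. Let $X$ be a point of mass one, and let $T(f_1,f_2)=\sum_{i\le n}f_1(i)f_2(i)$ on $\ell^2\times\ell^2$, so that $A=1$. The pairs of finitely supported sequences, each with sum zero, form a dense subspace $D$ with $D_+=\{0\}$. So (2) holds on $D_+$ with $B=1$ and $S_jy=\sum_{i\le n}y(i)$. Yet (3) and the Cauchy–Schwarz inequality give
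$$n\le\sum_{i\le n}(R_1e_i)(R_2e_i)\le\|R_1\|\,\|R_2\|.$$

## References

Section and theorem numbers refer to the arXiv versions.

[1] A. Carbery, T. S. Hänninen and S. I. Valdimarsson, *Multilinear duality and factorisation for Brascamp–Lieb-type inequalities with applications*, arXiv:1809.02449.

[2] A. Carbery, T. S. Hänninen and S. I. Valdimarsson, *A variational proof of a disentanglement theorem for multilinear norm inequalities*, arXiv:2106.16217.

[3] A. Carbery and M. C. Y. Tang, *Non-transversal multilinear duality and joints*, Rev. Mat. Iberoam. 38 (2022), 2385–2404; arXiv:2203.02320.

[4] V. Pták, *On a theorem of Mazur and Orlicz*, Studia Math. 15 (1956), 365–366.

[5] V. Strassen, *The existence of probability measures with given marginals*, Ann. Math. Statist. 36 (1965), 423–439.

[6] M. C. Y. Tang, *Multijoints and factorisation*, arXiv:2203.02328.

[7] K. Yosida and E. Hewitt, *Finitely additive measures*, Trans. Amer. Math. Soc. 72 (1952), 46–66.

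[8] R. Zhang, *A proof of the Multijoints Conjecture and Carbery's generalization*, J. Eur. Math. Soc. 22 (2020), 2405–2417; arXiv:1612.05717.
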